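\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\def\kv{{\mathsf K_v}}
\def\mv{{\mathsf M_v}}
\def\mw{{\mathsf M_w}}
\def\fm{{\mathbf R\mathcal S}}
\def\alb{{\mathsf{alb}}}
\def\alt{{\mathrm{alt}}}
\def\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Generic strange duality for abelian surfaces]{A short proof of generic strange duality for abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generic polarized abelian surface, Bolognese, Marian, Oprea and Yoshioka proved the strange duality which pairs one moduli space of sheaves with the Albanese fiber of another. We give a simpler proof of their theorem. In rank one, the duality is read off from the full faithfulness of the Fourier-Mukai transform. On a product of elliptic curves, it is carried over to open subsets of the higher rank moduli spaces. A specialization argument, in which the special fiber need not be complete, then gives the generic statement. The proof uses no Heisenberg groups, no wall-crossing, and no vanishing theorem or Euler characteristic formula on the moduli spaces.
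\end{abstract}
\maketitle

\section{Introduction}

Le Potier's strange duality conjecture takes three forms on a complex polarized abelian surface $(X,H)$, see \cite{MO2}. This note concerns the asymmetric one, which we first describe.

The Mukai vector of a sheaf on $X$ is its Chern character $v=(r,c_1,\chi)$, and we put $$d_v=\tfrac12\,c_1^2-r\chi .$$ We denote by $\mv$ the moduli space of Gieseker $H$-semistable sheaves of class $v$, and by $\mathsf M_v^s$ its stable locus. Let $\fm:\mathbf D(X)\to\mathbf D(\widehat X)$ be the Fourier-Mukai transform whose kernel is the normalized Poincar\'e bundle $\mathcal P$. Comparing $\det\fm(E)$ and $\det E$ with their values on a reference sheaf gives a morphism $$\alb:\mv\to X\times\widehat X .$$ We write $\kv$ for a fiber, and $\mathsf K_v^s$ for the stable locus in that fiber.

Let $v,w$ have positive rank and first Chern class $H$, and suppose that they are orthogonal, that is, $\chi(v\cdot w)=0$. For semistable sheaves $E,F$ of these classes, $E\otimes^{\mathbf L}F=E\otimes F$ since both are torsion free, and $H^2(E\otimes F)=0$ by Serre duality and comparison of slopes. In any family of such pairs, the cohomology of $E\otimes F$ is therefore computed locally by a square matrix, placed in degrees $0$ and $1$. Its determinant gives the scheme structure of
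$$\Theta=\{(E,F):\ \mathbb H^0(E\otimes^{\mathbf L}F)\neq0\}\subset\kv\times\mw .$$
For generic $(X,H)$, the equation of $\Theta$ is a section of the product $\Theta_w\boxtimes\Theta_v$ of the two determinant line bundles \cite[Section 2.1]{MO2}. It thus defines the strange duality map
$$\mathsf D:H^0(\kv,\Theta_w)^\vee\longrightarrow H^0(\mw,\Theta_v).$$

We will need such dualities on varieties which are not complete. Let $P,Q$ be smooth irreducible varieties on which all regular functions are constant. We call an effective divisor on $P\times Q$ \emph{perfect} if its line bundle has the form $\mathcal L\boxtimes\mathcal N$, and its equation can be written as
$$\sum_{i=1}^R u_i\otimes u_i',$$
where $(u_i)$ is a basis of $H^0(P,\mathcal L)$ and $(u_i')$ is a basis of $H^0(Q,\mathcal N)$. Strange duality says that $\Theta$ is a perfect divisor. By Hartogs' theorem, a divisor stays perfect when closed subsets of codimension at least $2$ are removed from $P$ and $Q$.

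\vskip.1in

The argument has three steps. For the first, let $X^{[b]}_\circ$ be the variety of $b$-element subsets of $X$, and let $K^{[a]}_\circ\subset X^{[a]}_\circ$ consist of the subsets with sum zero. We use the rank one theorem of \cite{BMOY} in the following form.

\begin{theorem}\label{rankone}
Let $L$ be an ample line bundle on an abelian surface $X$, with $\chi(L)=a+b$ and $a,b>0$. The determinant of the evaluation map
$$H^0(L\otimes y)\longrightarrow H^0(L\otimes y|_Z)\oplus H^0(L\otimes y|_W),$$
as a function of $(Z,W,y)$, cuts out a perfect divisor
$\Theta_L\subset K^{[a]}_\circ\times\big(X^{[b]}_\circ\times\widehat X\big).$
\end{theorem}

We prove this by identifying the duality map with the action of $\fm$ on a single Hom space. Injectivity and surjectivity come together, so no dimensions have to be computed.

The second step takes place on a product $X=B\times C$ of elliptic curves. We write $\sigma$ and $f$ for the classes of $B\times\{0\}$ and $\{0\}\times C$.

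\begin{theorem}\label{product}
Let $X=B\times C$ be polarized by $H=\sigma+nf$, $n>0$. Let $v=(r,H,\chi)$ and $w=(r',H,\chi')$ be orthogonal, with $r,r'\geq2$ and $\chi,\chi'<0$. There are open subsets $P\subset\mathsf K_v^s$ and $Q\subset\mathsf M_w^s$ such that $\Theta$ restricts to a perfect divisor on $P\times Q$.
\end{theorem}

Nothing is asserted about the complements of $P$ and $Q$, and $H$ is allowed to lie on a wall. The third step shows that this weak statement already implies the main result of \cite{BMOY}.

\begin{theorem}[{\cite[Theorem 3]{BMOY}}]\label{main}
Fix integers $n>0$, $r,r'\geq2$ and $\chi,\chi'<0$ such that the Mukai vectors $$v=(r,H,\chi),\qquad w=(r',H,\chi')$$ are orthogonal when $H^2=2n$. For all $(X,H)$ in a dense Zariski open subset of the moduli space of primitively polarized abelian surfaces with $H^2=2n$, the locus $\Theta\subset\kv\times\mw$ is a divisor, and
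$$\mathsf D:H^0(\kv,\Theta_w)^\vee\longrightarrow H^0(\mw,\Theta_v)$$
is an isomorphism.
\end{theorem}

The route from rank one to elliptic surfaces, and from there to generic surfaces, is due to Marian and Oprea \cite{MO3, MO4}. It is also followed in \cite{BMOY}, which contains the only earlier proof of Theorem \ref{main} known to us. That proof rests on four ingredients:
\begin{itemize}
\item[-] the representation theory of Heisenberg groups and a dimension count, in rank one;
\item[-] a description in codimension $1$ of the whole moduli spaces on $B\times C$ for a suitable polarization, with a separate analysis in rank $2$;
\item[-] dimension estimates for stacks of Harder-Narasimhan filtrations, to move from the suitable polarization to $H$;
\item[-] positivity of the theta bundles, the resulting vanishing of higher cohomology, and the Euler characteristic formula of \cite{MO2}.
\end{itemize}
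None of the four is used here. The main reason is Proposition \ref{spec}: an open piece of the special fiber suffices both to bound the rank of $\mathsf D$ from below and to bound the number of theta functions from above. We therefore never classify the stable sheaves on $B\times C$. We only check that certain explicit sheaves are $H$-stable, by restricting them to the two rulings. The further results of \cite{BMOY}, on product surfaces and on the local freeness of the Verlinde sheaves, are neither used nor reproved.

Several ideas below are borrowed. The sheaves of Section \ref{secproduct} and the cohomology calculation \eqref{parseval} are, up to conventions, those of \cite{MO4} and \cite{BMOY}, which build on \cite{Br}. Condition (a) of that section appears in \cite[Section 2.3]{MO4}. The link between rank one dualities and exterior powers is in \cite{MO1}. The formulation of strange duality as a Fourier-Mukai symmetry of Verlinde bundles is due to Popa \cite{P} for curves and to Oprea \cite{O} for abelian surfaces; our proof of Theorem \ref{rankone} obtains such a symmetry from the K\"unneth formula. Bounding the rank of $\mathsf D$ by evaluation at finitely many pairs of sheaves is a device used by Belkale \cite{Be}.

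\subsection{Background results}\label{background}
We rely on the following general facts. In (2) and (3), $v=(r,H,\chi)$ with $r>0$ and $d_v\geq3$.
\begin{itemize}
\item[(1)] The functor $\fm$ is an equivalence \cite{Mu1}, and so is its fiberwise version for $B\times C\to B$ \cite{Br}. On an elliptic curve, the transform of the structure sheaf is $\mathcal O_0[-1]$, where $\mathcal O_0$ is the skyscraper sheaf at the origin.
\item[(2)] For a family of abelian surfaces over a variety $S$, with a relatively ample line bundle $H$, the spaces $\mv$ form a projective $S$-scheme \cite[Theorem 4.3.7]{HL}. Its stable locus is open, and is smooth over $S$ of relative dimension $2d_v+2$. This is Mukai's smoothness theorem \cite{Mu2}; see also the proof of \cite[Proposition 5.1]{Y}.
\item[(3)] There is an isogeny $\Psi_v$ of $X\times\widehat X$ with $\alb(t_x^\star E\otimes y)=\alb(E)+\Psi_v(x,y)$ \cite[Lemmas 4.2, 4.3]{Y}. If $\mathrm{NS}(X)=\mathbb ZH$, then $\mv=\mathsf M_v^s$ and $\kv$ are connected, and $\kv$ is simply connected \cite[Theorems 0.1, 0.2]{Y}.
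\item[(4)] The moduli space of primitively polarized abelian surfaces with $H^2=2n$ is irreducible \cite[Chapter 8]{BL}.
\end{itemize}
By (3), the morphism $\alb$ is smooth on $\mathsf M_v^s$, so $\mathsf K_v^s$ is smooth of dimension $2d_v-2$. Moreover, the choice of the fiber $\kv$ is immaterial, because $(E,F)\mapsto(t_x^\star E\otimes y,\,t_x^\star F\otimes y^{-1})$ preserves $\Theta$.

\section{Duality in rank one}

\subsection{Notation}
Let $\Sigma:X^a\to X$ be the sum map, and set
$$A=\Sigma^{-1}(0),\qquad Y=X^b\times\widehat X,\qquad V=\fm(L).$$
Thus $A\cong X^{a-1}$, and $V\to\widehat X$ is the vector bundle of rank $a+b$ with fibers $H^0(L\otimes y)$. On $X^{a+b}\times\widehat X$, let $L_i$ and $\mathcal P_i$ be the pullbacks of $L$ and $\mathcal P$ using the $i$-th copy of $X$. There are evaluation maps $\mathrm{ev}_i:V\to L_i\otimes\mathcal P_i$, and we consider their determinant
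$$\delta=\mathrm{ev}_1\wedge\dots\wedge\mathrm{ev}_{a+b}.$$
The bilinearity of the Poincar\'e bundle gives an isomorphism
\begin{equation}\label{bilinear}
\mathcal P_1\otimes\dots\otimes\mathcal P_a\cong(\Sigma\times\mathrm{id})^\star\mathcal P\quad\text{on } X^a\times\widehat X .
\end{equation}
It is equivariant for the symmetric group $\mathfrak S_a$, as one checks at the origin. Hence $\delta$ restricts on $A\times Y$ to a section of $\mathcal L\boxtimes\mathcal N$, where
$$\mathcal L=L^{\boxtimes a}|_A,\qquad\mathcal N=\det V^{-1}\otimes\bigotimes_{i>a}(L_i\otimes\mathcal P_i).$$
This section is alternating under both $\mathfrak S_a$ and $\mathfrak S_b$.

The diagonals have codimension $2$ in $A$ and in $Y$. Off the diagonals the symmetric groups act freely, with quotients $K^{[a]}_\circ$ and $X^{[b]}_\circ\times\widehat X$. After twisting the actions by the sign characters, $\mathcal L$ and $\mathcal N$ descend to these quotients, and $\delta$ descends to the equation of $\Theta_L$. By Hartogs' theorem, the sections of the descended bundles are the alternating sections of $\mathcal L$ and $\mathcal N$. We must therefore show that contraction with $\delta$,
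\begin{equation}\label{contraction}
\big(H^0(A,\mathcal L)^\alt\big)^\vee\longrightarrow H^0(Y,\mathcal N)^\alt,
\end{equation}
is an isomorphism of nonzero spaces.

\subsection{Proof of Theorem \ref{rankone}}
The fibers of $\Sigma$ are translates of $A$, and the ample bundle $L^{\boxtimes a}$ has no higher cohomology on them. So
$$\mathbf E=\big(\Sigma_\star L^{\boxtimes a}\big)^\alt$$
is a vector bundle on $X$, whose fiber at the origin is $H^0(A,\mathcal L)^\alt$. By \eqref{bilinear} and the K\"unneth formula, $\fm(\Sigma_\star L^{\boxtimes a})=V^{\otimes a}$, compatibly with $\mathfrak S_a$. Taking alternating parts, we get
$$\fm(\mathbf E)=\Lambda^aV .$$
In particular $\mathbf E\neq0$. In the same way, pushing $\mathcal N$ forward to $\widehat X$ gives
$$H^0(Y,\mathcal N)^\alt=H^0(\widehat X,\Lambda^bV\otimes\det V^{-1})=\Hom(\Lambda^aV,\mathcal O_{\widehat X}).$$
Here a form $\alpha$ on $\Lambda^aV$ corresponds to the section $\alpha\wedge\mathrm{ev}_{a+1}\wedge\dots\wedge\mathrm{ev}_{a+b}$. Since $\fm(\mathcal O_0)=\mathcal O_{\widehat X}$ and $\fm$ is fully faithful, we obtain an isomorphism
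\begin{equation}\label{faithful}
\big(H^0(A,\mathcal L)^\alt\big)^\vee=\Hom(\mathbf E,\mathcal O_0)\xrightarrow{\ \fm\ }\Hom(\Lambda^aV,\mathcal O_{\widehat X})=H^0(Y,\mathcal N)^\alt .
\end{equation}

It remains to compare \eqref{faithful} with \eqref{contraction}. The transform of a functional $\lambda$ is given over $y\in\widehat X$ by restriction to $A$, followed by $\lambda$:
$$\Lambda^aH^0(L\otimes y)=H^0\big(X^a,(L\otimes y)^{\boxtimes a}\big)^\alt\longrightarrow H^0(A,\mathcal L)^\alt\xrightarrow{\ \lambda\ }\mathbb C .$$
If $\lambda$ is evaluation at $z=(z_1,\dots,z_a)\in A$, this is the form $e_1\wedge\dots\wedge e_a\mapsto\det(e_i(z_j))$. The corresponding section of $\mathcal N$ is $\delta(z,\,\cdot\,)$. Evaluations at points span the source, so the two maps agree. \qed

\section{Products of elliptic curves}\label{secproduct}

\subsection{Notation}
We keep the hypotheses of Theorem \ref{product}, and put
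$$s=-\chi,\quad s'=-\chi',\qquad a=d_v=n+rs,\quad b=d_w=n+r's'.$$
Orthogonality reads $2n=rs'+r's$. It follows that $a+b=(r+r')(s+s')$, and that
\begin{equation}\label{ineq}
2n>\max(r,r'),\qquad a>r,\qquad b>r'.
\end{equation}
Since $\lceil x\rceil<2x$ for all $x>\frac12$, the integer $m=\lceil n/r\rceil$ satisfies
\begin{equation}\label{m}
n\leq rm<2n .
\end{equation}

Let $\pi:X\to B$ be the projection. Let $\mathcal P_C\to C\times C$ be the normalized Poincar\'e bundle, and let $\mathcal P_p$ be the degree zero line bundle given by $p\in C$. We write $\Phi_+$ and $\Phi_-$ for the autoequivalences of $\mathbf D(X)$ with kernels $\mathcal P_C$ and $\mathcal P_C^{-1}$ on $X\times_BX=B\times C\times C$. Duals of complexes are derived.

We say that a set $Z\subset X$ of $a$ distinct points is \emph{good for $v$} if
\begin{itemize}
\item[(a)] each fiber of $\pi$ contains at most two points of $Z$;
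\item[(b)] $H^1(I_Z\otimes N)=0$ for some line bundle $N$ of class $r\sigma+(s+m)f$.
\end{itemize}
Sets of $b$ points which are good for $w$ are defined likewise. The next two lemmas apply equally to $w$.

\subsection{A family of stable sheaves}

\begin{lemma}\label{stable}
Let $Z$ be good for $v$, and let $M$ be any line bundle of class $r\sigma+sf$. For either sign,
$$E=\Phi_\pm(I_Z\otimes M)^\vee$$
is a torsion free sheaf of class $v$ which is slope stable with respect to $H$.
\end{lemma}

\begin{proof}
The two transforms differ by the automorphism $\mathrm{id}_B\times(-1)$, so we treat $G=\Phi_+(I_Z\otimes M)$. A line bundle of degree $r$ on $C$ transforms into a bundle of rank $r$ and degree $-1$. A point of $X$ transforms into a degree zero line bundle on a fiber. Hence
$$\operatorname{ch}G=(1+sf)(r-\sigma)-af=(r,-H,-s),$$
and $E=G^\vee$ has class $v$.

As $I_Z$ is flat over $B$, the complex $G$ is locally a map of vector bundles $G^0\to G^1$, whose cokernel at $(\beta,p)\in B\times C$ is
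$$H^1\big(C,\,(I_Z\otimes M)|_{\{\beta\}\times C}\otimes\mathcal P_p\big).$$
Modulo torsion, the sheaf appearing here is a line bundle of degree $r-\#(Z\cap\pi^{-1}(\beta))$. This degree is nonnegative by (a), and it is positive for all but finitely many $\beta$. So $G^0\to G^1$ is surjective outside a finite set. Its transpose is then injective, and $E$ is a sheaf of projective dimension at most one which is locally free outside a finite set. On a smooth surface such a sheaf has positive depth at each closed point, so it is torsion free.

Let $E'\subset E$ be a subsheaf of rank $k$, with $0<k<r$. The restriction of $E$ to a general fiber of $\pi$ is dual to the transform of a line bundle. It is therefore simple, hence semistable \cite{A}, and it has rank $r$ and degree $1$. The integer $c_1(E')\cdot f$ is thus at most $k/r$, that is,
\begin{equation}\label{vertical}
c_1(E')\cdot f\leq0 .
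\end{equation}
In the other direction, base change identifies the derived restriction of $G$ to $B\times\{p\}$ with $\mathbf R\pi_\star(I_Z\otimes M\otimes\mathcal P_p)$. For a line bundle $\ell$ of degree $m$ on $B$, Serre duality gives
$$\Hom\big(\ell,E|_{B\times\{p\}}\big)=H^1\big(X,\,I_Z\otimes M\otimes(\ell\boxtimes\mathcal P_p)\big)^\vee .$$
By (b), this vanishes for some pair $(\ell,p)$. By semicontinuity, it vanishes for the same $\ell$ and general $p$. For general $p$ we then have $\Hom(\ell,E'|_{B\times\{p\}})=0$, and Riemann-Roch yields
\begin{equation}\label{horizontal}
c_1(E')\cdot\sigma\leq km .
\end{equation}
From \eqref{vertical}, \eqref{horizontal} and \eqref{m} we conclude that
\[\frac{c_1(E')\cdot H}{k}\leq m<\frac{2n}{r}=\frac{c_1(E)\cdot H}{r}.\qedhere\]
\end{proof}

\begin{lemma}\label{big}
The good sets form an open subset of $X^{[a]}_\circ$ whose complement has codimension at least $2$. The same holds in $K^{[a]}_\circ$.
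\end{lemma}

\begin{proof}
We work with ordered tuples. The good tuples form an open set $U\subset X^a$, which is invariant under translating all points simultaneously. Its preimage under the isogeny
$$A\times X\to X^a,\qquad(z,x)\mapsto(z_1+x,\dots,z_a+x),$$
is $(U\cap A)\times X$. So the second assertion follows from the first. Condition (a) fails in codimension $2$. It remains to show that the closed set $\Delta\subset X^a$ of tuples which have a repeated point or violate (b) contains no divisor.

Choose nonisomorphic line bundles $N_1,N_2$ of class $r\sigma+(s+m)f$. By \eqref{ineq} and \eqref{m}, we have $r(s+m)\geq a>r$. So each $N_j$ is an exterior product of line bundles of degree at least $2$. It is ample and globally generated, with $h^0(N_j)\geq a$ and $h^1(N_j)=0$. In particular, (b) holds as soon as $Z$ imposes independent conditions on $|N_1|$ or on $|N_2|$.

By Bertini's theorem, $|N_j|$ contains a smooth curve, necessarily connected. As $h^0(N_j)\geq a$, we can choose $a-1$ points on this curve which impose independent conditions on $|N_j|$. Over the open set of independent tuples $Z'\in X^{a-1}$, the spaces $H^0(I_{Z'}\otimes N_j)$ form a vector bundle, so the curve deforms along with the points. A general $Z'\in X^{a-1}$ therefore imposes independent conditions on both linear systems, and lies on smooth irreducible curves $\Gamma_1\in|N_1|$ and $\Gamma_2\in|N_2|$. Any point outside $\Gamma_j$ imposes one more condition on $|N_j|$. So the fiber of $\Delta$ over $Z'$ lies in $\Gamma_1\cap\Gamma_2$, which is finite because $N_1\not\cong N_2$.

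It follows that an irreducible divisor contained in $\Delta$ cannot dominate $X^{a-1}$ under any of the $a$ projections. It would then be invariant under translation in every factor of $X^a$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{product}}
Fix line bundles $M,M'$ of classes $r\sigma+sf$ and $r'\sigma+s'f$. Then $L=M\otimes M'$ is ample, with $\chi(L)=a+b$. Let
$$P\subset K^{[a]}_\circ,\qquad Q\subset X^{[b]}_\circ\times\widehat X$$
be the open sets where $Z$ is good for $v$ and $W$ is good for $w$. By Theorem \ref{rankone} and Lemma \ref{big}, the divisor $\Theta_L$ is perfect on $P\times Q$. For $Z\in P$ and $(W,y)\in Q$, set
$$E_Z=\Phi_+(I_Z\otimes M)^\vee,\qquad F_{W,y}=\Phi_-(I_W\otimes M'\otimes y)^\vee .$$
Applied to the universal ideal sheaves, these formulas give complexes whose derived fibers are stable sheaves, by Lemma \ref{stable}. Such complexes are flat families of sheaves \cite[Lemma 3.31]{H}. We obtain morphisms $P\to\mathsf M_v^s$ and $Q\to\mathsf M_w^s$, which are injective because $\Phi_\pm$ are equivalences.

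The image of $P$ lies in one fiber of $\alb$. Indeed, $z\mapsto\alb(E_z)$ is defined on all good tuples, so it is a rational map of abelian varieties $X^a\dashrightarrow X\times\widehat X$. It therefore equals a constant plus $\sum h_i(z_i)$, for homomorphisms $h_i$. By symmetry the $h_i$ coincide, and so the map is constant on $A$. We now have injective morphisms
$$P\to\mathsf K_v^s,\qquad Q\to\mathsf M_w^s .$$
Source and target are smooth of the same dimension, namely $2a-2$ in the first case and $2b+2$ in the second. By Zariski's main theorem, both morphisms are open immersions.

Finally, we check that $\Theta$ restricts to $\Theta_L$. For $I,J\in\mathbf D(X)$ we have
\begin{equation}\label{parseval}
\mathbf R\Gamma\big(\Phi_+(I)\otimes^{\mathbf L}\Phi_-(J)\big)\cong\mathbf R\Gamma\big(I\otimes^{\mathbf L}J\big)[-1].
\end{equation}
To see this, use coordinates $(\beta,p_1,p_2,q)$ on $B\times C^3$ to indicate pullbacks. The left hand side is the cohomology of
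$$I(\beta,p_1)\otimes^{\mathbf L}J(\beta,p_2)\otimes\mathcal P_C(p_1-p_2,q).$$
Pushing forward along $q$ replaces the last factor by the structure sheaf of $\{p_1=p_2\}$ placed in degree $1$, which gives \eqref{parseval}. Only flat base change and the projection formula are involved, so the identity holds in families. Together with Serre duality on $X$, it yields
$$\mathbf R\Gamma\big(E_Z\otimes^{\mathbf L}F_{W,y}\big)\cong\mathbf R\Gamma\big(I_Z\otimes^{\mathbf L}I_W\otimes L\otimes y\big)^\vee[-1]$$
as complexes over $P\times Q$. Where $Z$ and $W$ are disjoint, the right hand side is the transpose of the evaluation map of Theorem \ref{rankone}, placed in degrees $0$ and $1$. So the local equations of $\Theta$ and $\Theta_L$ agree up to units outside a subset of codimension $2$, and hence everywhere on $P\times Q$. \qed

\section{Passage to the generic surface}

\subsection{Specialization}
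The following statement takes the place of both the wall-crossing and the vanishing theorem in \cite{BMOY}.

\begin{proposition}\label{spec}
Let $\mathfrak P\to S$ and $\mathfrak Q\to S$ be smooth quasi-projective morphisms to a smooth irreducible variety. Assume that over a dense open subset of $S$ both are projective with connected fibers, and that $H^1(\mathfrak P_t,\mathcal O)=0$ there. Let $\Theta\subset\mathfrak P\times_S\mathfrak Q$ be a closed subscheme locally defined by one equation.

Suppose that for some point $0\in S$ there are open subsets $P\subset\mathfrak P_0$ and $Q\subset\mathfrak Q_0$ such that $\Theta$ restricts to a perfect divisor on $P\times Q$. Then $\Theta_t\subset\mathfrak P_t\times\mathfrak Q_t$ is a perfect divisor for all $t$ in a dense open subset of $S$.
\end{proposition}

\begin{proof}
Let $R$ be the common dimension of the two spaces of sections on $P$ and $Q$. Choose points $p_1,\dots,p_R\in P$ such that no nonzero section in the first space vanishes at all of them. Choose $q_1,\dots,q_R\in Q$ in the same way. Writing $\theta$ for the equation of $\Theta$, perfection gives
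\begin{equation}\label{minor}
\det\big(\theta(p_i,q_j)\big)\neq0 .
\end{equation}
We may replace $S$ by a connected \'etale neighborhood of $0$. By smoothness, we may thus assume that the $p_i$ and $q_j$ extend to sections over $S$, denoted by the same letters.

The variety $\mathfrak P\times_S\mathfrak Q$ is smooth and irreducible, and $\Theta$ is a divisor on it. Let $\mathcal L\to\mathfrak P$ and $\mathcal N\to\mathfrak Q$ be the restrictions of $\mathcal O(\Theta)$ along $q_1$ and $p_1$. For general $t$, every line bundle on $\mathfrak P_t\times\mathfrak Q_t$ is an exterior product, because $H^1(\mathfrak P_t,\mathcal O)=0$. By the see-saw theorem,
\begin{equation}\label{split}
\mathcal O(\Theta)\cong\mathcal L\boxtimes\mathcal N
\end{equation}
over a dense open set $S^\circ\subset S$. After shrinking $S^\circ$, the direct images of $\mathcal L$ and $\mathcal N$ on it are vector bundles $\mathbb V$ and $\mathbb W$ which commute with base change, and $\theta:\mathbb V^\vee\to\mathbb W$ has constant rank. It suffices to prove that
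$$\operatorname{rank}\theta\geq R,\qquad\operatorname{rank}\mathbb V\leq R,\qquad\operatorname{rank}\mathbb W\leq R .$$

For this purpose we may pull back to a smooth curve which passes through $0$ and meets $S^\circ$. So assume that $S$ is an affine curve, that $0$ is cut out by a function $\tau$, and that $S^\circ=S\setminus\{0\}$. Remove the closed sets $\mathfrak P_0\setminus P$ and $\mathfrak Q_0\setminus Q$ from $\mathfrak P$ and $\mathfrak Q$. The special fibers $P$, $Q$ and $P\times Q$ are now prime divisors in their total spaces, each with equation $\tau$.

After multiplication by a power of $\tau$, the isomorphism \eqref{split} therefore extends to an isomorphism over all of $S$. The determinant \eqref{minor} becomes a section of a line bundle on $S$. It is nonzero at $0$, hence at a general point, and so $\operatorname{rank}\theta\geq R$.

Suppose that $\operatorname{rank}\mathbb V>R$. Since $S^\circ$ is affine, $\mathcal L$ then has a nonzero section $u$ on $\mathfrak P\setminus P$ which vanishes along $p_1,\dots,p_R$. Multiplying by a power of $\tau$, we arrange that $u$ has neither a zero nor a pole along the divisor $P$. Then $u|_P$ is a nonzero section of $\mathcal L|_P$ which vanishes at all the points $p_i$. This contradicts their choice. The same argument applies to $\mathbb W$.
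\end{proof}

\subsection{Proof of Theorem \ref{main}}
The polarization $\sigma+nf$ on $B\times C$ is primitive, of square $2n$. By fact (4) of Section \ref{background}, this polarized surface is the fiber at a point $0$ of a family $(\mathcal X,\mathcal H)\to S$ whose base is smooth, irreducible, and dominates the moduli space. For instance, one can take for $S$ a connected \'etale neighborhood in a moduli space with level structure, over which the polarization comes from a line bundle.

Let $\mathfrak M_v^s$ and $\mathfrak M_w^s$ be the relative moduli spaces of stable sheaves. They are smooth over $S$ by fact (2). Passing to a further \'etale neighborhood of $0$, we choose a section of $\mathfrak M_v^s\to S$ through a point of the set $P$ of Theorem \ref{product}. We use this section to normalize
$$\alb:\mathfrak M_v^s\to\mathcal X\times_S\widehat{\mathcal X}.$$
This morphism is smooth on each fiber over $S$, hence smooth. So the preimage $\mathfrak K_v^s$ of the zero section is smooth over $S$, and its fiber at $0$ contains $P$ as an open subset.

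The points of $S$ over which there is a strictly semistable sheaf of class $v$ or $w$ form a closed set. This set misses the very general point, where $\mathrm{NS}(X)=\mathbb ZH$. Over its complement, $\mathfrak K_v^s$ and $\mathfrak M_w^s$ are smooth and projective, with fibers $\kv$ and $\mw$. We have $d_v,d_w\geq3$ by \eqref{ineq}. By fact (3) and Ehresmann's theorem, all these fibers are connected, and $\kv$ is simply connected. In particular $H^1(\kv,\mathcal O)=0$.

By Theorem \ref{product}, we can now apply Proposition \ref{spec} to the relative theta locus in $\mathfrak K_v^s\times_S\mathfrak M_w^s$. Thus $\Theta\subset\kv\times\mw$ is a perfect divisor over a dense open subset of $S$. The image of this subset contains a dense open subset of the moduli space, which proves the theorem. \qed

\begin{remark}
The hypothesis $\chi,\chi'<0$ entered only through \eqref{ineq}. Theorems \ref{product} and \ref{main} therefore hold for all orthogonal vectors $v=(r,H,\chi)$ and $w=(r',H,\chi')$ with
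$$r,r'\geq2,\qquad H^2>\max(r,r'),\qquad d_v>r,\qquad d_w>r'.$$
An example is $H^2=18$, $v=(2,H,1)$, $w=(2,H,-10)$.
\end{remark}

\end{document}
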